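\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rB}{\mathrm{B}}
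\newcommand{\ri}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Kadison's problem with a prescribed normalizer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We show that an irreducible subfactor with expectation $N \subset M$ that is not of type $\I$ contains a \emph{singular} maximal abelian subalgebra of $M$. More generally, the normalizer can be made to induce any amenable equivalence relation (measure preserving if $N$ is finite). The same holds without expectation, as soon as $N$ contains one maximal abelian subalgebra of $M$. For $N$ of type $\III$, we decide when the subalgebra can be taken with expectation, and we determine all the AFD factors that embed in $N$ with expectation and irreducibly in $M$.
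\end{abstract}

\section*{Introduction}
A maximal abelian subalgebra $A \subset M$ carries a dynamical system, given by its normalizer $\cN_M(A)=\{u \in \cU(M) \mid uAu^*=A\}$. Following Dixmier \cite{Di54}, $A$ is \emph{singular} if $\cN_M(A)''=A$ and \emph{semiregular} if $\cN_M(A)''$ is a factor. This paper studies the normalizers that one can obtain when $A$ is required to lie in a given subalgebra $N \subset M$. Throughout, von Neumann algebras other than ultrapowers have separable predual, and embeddings are normal and unital.

Whether an irreducible subfactor $N \subset M$ contains any maximal abelian subalgebra of $M$ at all is a problem of Kadison \cite{Ka67}. The answer is negative in general \cite{GP98}. For subfactors \emph{with expectation}, that is, ranges of faithful normal conditional expectations, a positive answer was given by Popa in type $\II$ \cite{Po81} and by Marrakchi in type $\III$ \cite{Ma25,Ma26}. In its most general form \cite[Theorem A]{Ma26}, the result provides a maximal abelian $A \subset N$ with $A' \cap M=A \vee (N' \cap M)$. Since then, Houdayer and Marrakchi have solved Connes' bicentralizer problem \cite{HM26}, and the relative bicentralizer conjecture of \cite{Ma25} has been proved by OpenAI \cite{OAI26} and by Zhou \cite{Zh26}, who also gave another approach to Kadison's problem. These results describe the relative commutant of $A$. Our first theorem controls its whole normalizer.

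\begin{letterthm} \label{thm singular}
Let $N \subset M$ be an inclusion of von Neumann algebras, where $N$ has no type $\I$ summand. Assume either that
\begin{enumerate}[\rm (1)]
\item $N$ is with expectation in $M$, or that
\item $N$ is a factor and contains a maximal abelian subalgebra of $M$.
\end{enumerate}
Then $N$ has a maximal abelian subalgebra $A$ such that
$$\cN_M(A)''=A' \cap M=A \vee (N' \cap M).$$
Thus $A$ is a singular maximal abelian subalgebra of $M$ whenever $N' \cap M \subset N$.
\end{letterthm}

Type $\I$ has to be excluded, as $N=M=\Mat_2$ shows. Singular maximal abelian subalgebras were constructed by Popa in continuous factors that are not of type $\III_1$ \cite{Po83} and in irreducible inclusions of $\II_1$ factors (see \cite{Po16}). The closest earlier result is due to Houdayer and Popa \cite[Theorem 3]{HP17}, who treat irreducible subalgebras of the centralizer of a faithful normal state on $M$. With \cite{Ha87,HM26}, it covers the case $N=M$ in type $\III_1$. The subalgebra that it produces is with expectation, and many type $\III$ subfactors contain no maximal abelian subalgebra of $M$ with expectation \cite{AHHM20,Ma25}.

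When $N$ is a factor, singularity is a special case of a more precise statement. By an \emph{equivalence relation} we mean a countable nonsingular Borel equivalence relation $\cR$ on a nonatomic standard probability space $(X,\mu)$. Its von Neumann algebra $\rL(\cR)$ contains $\rL^\infty(X)$ as a Cartan subalgebra \cite{FM77}.

\begin{letterthm} \label{thm normalizer}
Let $N \subset M$ be as in Theorem \ref{thm singular}, with $N$ a factor. Let $\cR$ be an amenable equivalence relation, which we assume to preserve $\mu$ if $N$ is finite. Then there is an embedding $\rL(\cR) \subset N$ for which $A=\rL^\infty(X)$ is maximal abelian in $N$ and
$$A' \cap M=A \vee (N' \cap M), \qquad \cN_M(A)=\cN_{\rL(\cR)}(A) \cdot \cU(A' \cap M).$$
For irreducible $N$, this says that $A$ is maximal abelian in $M$ and $\cN_M(A)''=\rL(\cR)$.
\end{letterthm}

So if $N$ is infinite and irreducible, every AFD factor that is not of type $\I$ is generated by the normalizer of a solution to Kadison's problem. The assumptions on $\cR$ cannot be removed. A finite $N$ forces an invariant measure, and an AFD $N$ forces amenability (Proposition \ref{prop optimal}). Theorem \ref{thm normalizer} extends Popa's theorem \cite[Theorem 1.2]{Po21}, whose proof gives, under assumption (2), a hyperfinite $\II_1$ factor $R \subset N$ with a diagonal that is maximal abelian in $M$.

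Next we ask for an embedding with expectation, when $N$ is of type $\III$. Let $c(M)$ be the continuous core, $\theta$ its trace scaling flow, and $\cF(M)=\cZ(c(M))$ the flow of weights. By \cite{Ma25,OAI26,Zh26}, an irreducible subfactor with expectation contains a maximal abelian subalgebra of $M$ with expectation exactly when $N' \cap c(M) \subset c(N)$. Prescribing the normalizer adds only one obstruction.

\begin{letterthm} \label{thm expectation}
Let $N \subset M$ be an irreducible subfactor with expectation, with $N$ of type $\III$, and let $\cR$ be an amenable equivalence relation. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item The embedding $\rL(\cR) \subset N$ of Theorem \ref{thm normalizer} can be chosen with expectation.
\item $N' \cap c(M) \subset c(N)$, and $\cF(N)$ embeds $\theta$-equivariantly in $\cF(\rL(\cR))$.
\end{enumerate}
The condition on $\cF(N)$ always holds if $\cR$ is trivial or if $N$ is of type $\III_1$.
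\end{letterthm}

Our last result concerns \cite[Theorem B]{Ma26}, according to which $N$ contains \emph{some} AFD subfactor $P$ with expectation that is irreducible in $M$. We determine which $P$ occur. A \emph{Markov map} $T : \cF(N) \to \cF(P)$ is a normal, unital, positive, $\theta$-equivariant map. The expectation $E : c(M) \to c(N)$ sends $C=N' \cap c(M)$ onto $\cF(N)$. Let $\cH_T$ be the self-dual Hilbert $\cF(P)$-module obtained from $C \odot \cF(P)$ with the inner product
$$\langle c \otimes z,c' \otimes z'\rangle=z^*\,T(E(c^*c'))\,z'.$$
We say that $T$ is \emph{ergodic relative to $M$} if the only $\theta \otimes \theta$-invariant vectors of $\cH_T$ are the scalar multiples of $1 \otimes 1$.

\begin{letterthm} \label{thm AFD}
Let $N \subset M$ be an irreducible subfactor with expectation, with $N$ of type $\III$, and let $P$ be an AFD factor that is not of type $\I$. There is an embedding with expectation $P \subset N$ such that $P' \cap M=\C$ if and only if some Markov map $\cF(N) \to \cF(P)$ is ergodic relative to $M$.
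\end{letterthm}

If $N$ is of type $\III_1$, then $E|_C$ is a $\theta$-invariant state. Let $\nu$ be the maximal spectral type of $\theta$ on $\rL^2(C) \ominus \C$, and let $\mathrm T(P) \subset \R$ be Connes' invariant \cite{Co73}.

\begin{lettercor} \label{cor III1}
In Theorem \ref{thm AFD}, suppose that $N$ is of type $\III_1$. Then the embedding exists if and only if $\nu(\mathrm T(P))=0$.
\end{lettercor}

For $P$ of type $\III_\lambda$ with $0<\lambda \leq 1$, only the atoms of $\nu$ matter, and one recovers the criterion of \cite[Corollary D]{Ma26}. For $P=R$, compare \cite[Theorem C]{AHHM20}. The main new case is type $\III_0$, where $\mathrm T(P)$ can be uncountable.

All our constructions use Popa's iterative method \cite{Po81,Po16,Po21}. We present $\cR$ as the tail relation of a Bratteli diagram and embed the diagram level by level, making it harder at each level for a normalizer to move one edge to another. A Borel--Cantelli argument then forces every normalizer to preserve tails. Without a trace or an expectation, the key estimate comes from the disjointness of two representations of $A \otimes M'$ (Lemma \ref{lem witness}), combined with Popa's flatness theorem. The relative bicentralizer theorem is only needed for the last three results.

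We do not use the AFD case of \cite[Theorem A]{Ma26}. Its proof relies on the identity $\|\xi\|=\|\xi-\xi \circ E\|+\|\xi \circ E\|$ in \cite[Lemma 1.1]{Ma26}, which fails when $E$ is the diagonal expectation of $\Mat_2$ and $\xi$ is a nondiagonal state. Since the case with expectation is deduced there from the AFD case, we derive it afresh from \cite[Theorem B]{Ma26}, which is not affected.

\tableofcontents

\section{Singular maximal abelian subalgebras}
We write $\varphi^{1/2} \in \rL^2(M)$ for the canonical vector of a normal state $\varphi$, and $\|x\|_\varphi=\|x\varphi^{1/2}\|$. Minimal projections of finite dimensional abelian algebras are called \emph{atoms}. We let $R=\overline{\bigotimes}_{i \geq 1}\Mat_2$. By \cite{Co76,Kr76,Ha87} and disintegration, an AFD algebra with no type $\I$ summand absorbs $R$ tensorially and is the algebra of an amenable equivalence relation.

Two elementary facts will be used repeatedly. First, if $v$ is a uniformly distributed unit vector of $\C^d$ and $Y \in \Mat_d$, then
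\begin{equation} \label{eq haar}
\bE\,|\langle Yv,v\rangle|^2=\frac{|\Tr Y|^2+\Tr(Y^*Y)}{d(d+1)}.
\end{equation}
Second, the faithful normal states form a $G_\delta$ subset of the predual, so they admit a complete compatible metric. If each term of a sequence of faithful states may be chosen arbitrarily close to the previous one, we can therefore make the sequence converge to a \emph{faithful} state, which lies in any neighbourhoods of the terms that were prescribed along the way.

Fix an inclusion $N \subset M$ and a dense sequence $(\xi_j)$ in the unit ball of $M_*$. For a finite dimensional abelian algebra $B \subset N$, let $\cW(B)$ be the set of all $ua$ such that $u \in \cN_M(A)$ and $a$ is a projection of $A$, for some abelian von Neumann algebra $A$ with $B \subset A \subset N$. This set is closed under adjoints. For $\xi \in M_*$ and orthogonal projections $z,z' \in B$, put
$$d_B(\xi)=\|\xi|_{B' \cap M}\|-\|\xi|_{B \vee (N' \cap M)}\|, \qquad s_B(\xi;z,z')=\sup\{|\xi(w)| \mid w \in \cW(B) \cap z'Mz\}.$$
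Both quantities decrease when $B$ grows. The first item below is the criterion used in \cite{Po21,Ma26}.

\begin{lem} \label{lem criterion}
Let $(B_k)$ be an increasing sequence of finite dimensional abelian subalgebras of $N$, and write $A=\bigvee_k B_k=\rL^\infty(X)$.
\begin{enumerate}[\rm (1)]
\item We have $A' \cap M=A \vee (N' \cap M)$ if and only if $d_{B_k}(\xi_j) \to 0$ for every $j$.
\item Let $Z_k \subset B_k$ be subalgebras such that
\begin{equation} \label{eq separation}
\sum_{z \neq z'} s_{B_{k+1}}(\xi_j;z,z') \leq 2^{-k} \qquad (j \leq k),
\end{equation}
where $z,z'$ run over the atoms of $Z_k$. If $u \in \cN_M(A)$ induces the transformation $g$ of $X$, then for almost every $x$, the points $x$ and $gx$ lie in the same atom of $Z_k$ for all large $k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By weak* compactness, $\|\xi|_{B_k' \cap M}\|$ decreases to $\|\xi|_{A' \cap M}\|$. By Kaplansky's theorem, $\|\xi|_{B_k \vee (N' \cap M)}\|$ increases to $\|\xi|_{A \vee (N' \cap M)}\|$. Now apply the Hahn--Banach theorem.

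(2) Let $S$ be the set of $x$ for which infinitely many $Z_k$ separate $x$ from $gx$. Fix $K \geq j$, and write $S=\bigsqcup_{k \geq K}S_k$ according to the first $k \geq K$ at which this happens. Then $u1_{S_k}=\sum_{z \neq z'}z'u1_{S_k}z$, and each term belongs to $\cW(B_{k+1})$. Hence $|\xi_j(u1_S)| \leq \sum_{k \geq K}2^{-k}$. As $K$ and $j$ are arbitrary, $u1_S=0$.
\end{proof}

The next lemma is the known description of amenable equivalence relations by Markov measures on Bratteli diagrams (see \cite{DH03}). We include a proof because we do not assume ergodicity.

\begin{lem} \label{lem markov}
Let $\cR$ be an amenable equivalence relation and $A=\rL^\infty(X) \subset P=\rL(\cR)$. After replacing $\mu$ by an equivalent probability measure, which is $\mu$ itself if $\mu$ is invariant, there are finite dimensional algebras $\C=P_0 \subset P_1 \subset \cdots$ generating $P$ with the following properties. The algebras $A_n=A \cap P_n$ generate $A$, and $P_n$ is spanned by matrix units with diagonal $A_n$ that are given by partial transformations in $\cR$ with constant Radon--Nikodym derivative.
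\end{lem}
\begin{proof}
By \cite{CFW81}, $\cR$ is almost everywhere an increasing union of subrelations $\cR_n$ with classes of bounded size. Choosing a transversal $Y_n=\bigsqcup_j Y_{n,j}$ and numbering the points of each class, we get $\rL(\cR_n)=\bigoplus_j \Mat_j \otimes \rL^\infty(Y_{n,j})$. A finite partition of $Y_n$ refining $(Y_{n,j})_j$ defines a finite dimensional subalgebra $P_n$. We take it so fine that $P_n$ contains $P_{n-1}$ and the first $n$ sets of a sequence separating the points of $X$.

Start with $\mu_0=\mu$. Write $\mu_{n-1}$ as $\rho(y,i)\,d\bar\mu(y)$, where $\bar\mu$ is its image on $Y_n$ and $i$ numbers the class of $y$. Define $\mu_n \sim \mu$ by averaging each $\rho(\cdot,i)$ over the pieces of the partition. The matrix units of $P_n$ now have constant derivative. So do those of the earlier algebras, since a relation $\rho(\cdot,i)=\lambda\rho(\cdot,i')$ on a piece survives averaging. By refining the partition we can make $\|\mu_n-\mu_{n-1}\|$ arbitrarily small, so that $(\mu_n)$ converges to a measure equivalent to $\mu$. The limit has the required properties.
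\end{proof}

We call $(P_n)$, together with the state $\psi=\mu \circ E_A$, a \emph{Markov filtration}. For $n \leq m$, the finite dimensional algebra $P_{n,m}=P_n \vee A_m$ is globally $\sigma^\psi$-invariant. In the Bratteli diagram of $(P_n)$, the atoms of $A_m$ are the paths of length $m$ from the root, the matrix units of $P_n$ change the first $n$ edges, and the atoms of $\cZ(P_{n,m})$ are the paths from level $n$ to level $m$. Consequently, for $n_k \nearrow \infty$ and $x,y$ outside a null set,
\begin{equation} \label{eq tail}
x,y \text{ lie in the same atom of } \cZ(P_{n_{k-1},n_k}) \text{ for all large } k \quad \Longrightarrow \quad (x,y) \in \cR.
\end{equation}

The random choice of a basis in the next proof is borrowed from the decoupling technique of quantum information theory \cite{HOW07}.

\begin{lem} \label{lem local}
Suppose that $N$ is with expectation in $M$ and has no type $\I$ summand. Then $N$ contains $R$ with expectation. Moreover, for every finite set $S \subset M_*$ and $\eps>0$, there is a finite dimensional abelian algebra $G \subset N$ such that
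$$\|\xi|_{G' \cap M}\| \leq \|\xi|_{N' \cap M}\|+\eps \qquad (\xi \in S).$$
\end{lem}
\begin{proof}
By \cite[Theorem B]{Ma26}, there is an AFD algebra with expectation $P \subset N$ such that $P' \cap M=N' \cap M$. Since $P' \cap N=\cZ(N)$, an abelian projection of $P$ is abelian in $N$, so $P$ has no type $\I$ summand. Thus $P=L \ovt R$, which proves the first claim, and $P$ has a Markov filtration of the form $P_n=L_n \otimes \Mat_2^{\otimes n}$. Extend its state to a state $\varphi$ on $M$ through an expectation. By density, we may assume that each $\xi \in S$ has the form $\varphi(y\,\cdot)$ with $y \in M$.

Let $z$ be an atom of $\cZ(P_n)$ and write $zMz=\Mat_d \otimes M_z$, where $\Mat_d=zP_n$. As $\Mat_d$ is $\sigma^\varphi$-invariant, $\varphi|_{zMz}=\Tr(\rho\,\cdot) \otimes \varphi_z$ for a density matrix $\rho$ with $\|\rho\| \leq 2^{-n}$, and $\varphi_z(1)=\varphi(z)$. Put $Y=(\rho \otimes 1)zyz$. For a unit vector $v \in \C^d$ with rank one projection $p_v$, we have
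$$\xi(p_v \otimes \cdot)=\varphi_z(Y_v\,\cdot), \qquad Y_v=(\langle \cdot\,v,v\rangle \otimes \id)(Y).$$
Consider the Hilbert norm $|b|=\varphi_z(bb^*)^{1/2}$ on $M_z$. Applying \eqref{eq haar} coordinatewise to the traceless part of $Y$, we get
$$\bE\,|Y_v-\bE Y_v|^2 \leq d^{-2}(\Tr \otimes \varphi_z)(YY^*) \leq d^{-2}2^{-n}\|y\|^2\varphi(z).$$
Since $\|\varphi_z(b\,\cdot)\| \leq \varphi(z)^{1/2}|b|$, a Haar random orthonormal basis $(v_i)$ satisfies
$$\bE\sum_{i=1}^d\|\xi(p_{v_i} \otimes \cdot)\| \leq \|\xi(1 \otimes \cdot)\|+2^{-n/2}\|y\|\varphi(z).$$
Choose such a basis in every block, and let $G \subset P_n$ be the resulting maximal abelian subalgebra. Summing over $z$ shows that the nonnegative quantity $\|\xi|_{G' \cap M}\|-\|\xi|_{P_n' \cap M}\|$ has mean at most $2^{-n/2}\|y\|$. For large $n$, one choice of $G$ therefore makes it small for all $\xi \in S$. Finally, $\|\xi|_{P_n' \cap M}\| \to \|\xi|_{N' \cap M}\|$.
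\end{proof}

\begin{lem} \label{lem haar}
Let $\varphi$ be a faithful normal state on $M$ and $F \cong \Mat_d$ a subalgebra of the centralizer $M_\varphi$ with unit $z$. Let $y \in M$, and let $\Theta : M \to M$ be a unital positive map with values in an abelian subalgebra. There is a partition $(p_i)$ of $z$ into minimal projections of $F$ with the following property. If $w=wz \in M$ is a partial isometry such that $w^*w$ commutes with all the $p_i$, then
$$|\langle w\varphi^{1/2},\varphi^{1/2}y\rangle|^2 \leq \sqrt{2/d}\,\|y\|^2+\sum_i|\langle q_i\varphi^{1/2}(a_i-\Theta(a_i)),\varphi^{1/2}\rangle|,$$
where $a_i=yp_iy^*$ and $q_i=wp_iw^*$.
\end{lem}
\begin{proof}
Composing $a \mapsto \Theta(yay^*)$ with a character gives a positive functional on $F$ of mass at most $\|y\|^2$. By \eqref{eq haar}, a random partition satisfies $\bE\sum_i\Theta(a_i)^2 \leq 2\|y\|^4/d$. Choose one with $\sum_i\|\Theta(a_i)\|_\varphi^2 \leq 2\|y\|^4/d$.

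The $q_i$ are orthogonal projections, $q_iw=wp_i$, and $p_i$ commutes with $\varphi^{1/2}$. Hence
$$|\langle w\varphi^{1/2},\varphi^{1/2}y\rangle|^2=\Big|\sum_i\langle wp_i\varphi^{1/2},q_i\varphi^{1/2}yp_i\rangle\Big|^2 \leq \sum_i\langle q_i\varphi^{1/2}a_i,\varphi^{1/2}\rangle.$$
It remains to note that $\sum_i\langle q_i\varphi^{1/2}\Theta(a_i),\varphi^{1/2}\rangle \leq \sum_i\|\Theta(a_i)\|_\varphi\|q_i\|_\varphi \leq \sqrt{2/d}\,\|y\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm singular} under assumption (1)]
Let $B \subset N$ be finite dimensional and abelian, and let $\xi \in M_*$. The algebra $N_B=B' \cap N$ has no type $\I$ summand, is with expectation in $M$, and satisfies $N_B' \cap M=B \vee (N' \cap M)$. By Lemma \ref{lem local} for $N_B \subset M$, we can make $d_B(\xi)$ arbitrarily small by enlarging $B$.

We claim that the same is true of $s_B(\xi;z,z')$, for orthogonal projections $z,z' \in B$. By Lemma \ref{lem local}, there is a faithful normal state $\varphi$ on $M$ that factors through an expectation onto $N_B$ and whose centralizer contains a copy of $R \subset N_B$. By density, we may assume that $\xi=\langle \cdot\,\varphi^{1/2},\varphi^{1/2}y\rangle$. Apply Lemma \ref{lem haar} to a large matrix algebra $F \subset zR$ and to the $\varphi$-preserving expectation $\Theta$ onto $\cZ(N_B) \subset M_\varphi$. The functionals
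$$\omega_i=\langle \cdot\,\varphi^{1/2}(a_i-\Theta(a_i)),\varphi^{1/2}\rangle$$
vanish on $\cZ(N_B)$. So Lemma \ref{lem local} for $N_B \subset N_B$ gives a finite dimensional abelian $G \subset N_B$ for which $\sum_i\|\omega_i|_{G' \cap N_B}\|$ is arbitrarily small. Let $\widetilde B$ be the abelian algebra generated by $B$, $Gz'$ and the $p_i$. If $w \in \cW(\widetilde B) \cap z'Mz$, then $q_i=wp_iw^*$ belongs to $(\widetilde B' \cap N)z' \subset G' \cap N_B$. The claim now follows from Lemma \ref{lem haar}.

Making finitely many such enlargements at each step, we construct an increasing sequence $(B_k)$ such that $d_{B_k}(\xi_j) \to 0$ and \eqref{eq separation} holds with $Z_k=B_k$. Along the way we adjoin a generating sequence of projections of $\cZ(N)$. By Lemma \ref{lem criterion}, $A=\bigvee_kB_k$ satisfies $A' \cap M=A \vee (N' \cap M)$, and every $u \in \cN_M(A)$ acts trivially on $A$. Applying the expectation onto $N$ gives $A' \cap N=A \vee \cZ(N)=A$.
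\end{proof}

\section{Prescribing the normalizer}
In this section, $N \subset M$ is as in Theorem \ref{thm normalizer}. Given a projection $p \in N$, we call a maximal abelian subalgebra $B \subset pNp$ a \emph{Kadison subalgebra} if $B' \cap pMp=B \vee p(N' \cap M)$. This property is preserved by reductions, by direct sums, and by conjugation with partial isometries of $N$. The factor $N$ has a Kadison subalgebra, by assumption in case (2) and by the previous section in case (1). Hence so does $pNp$ whenever $p$ is infinite or $N$ is finite, because $p$ is then equivalent to a projection of that subalgebra.

We use the following theorem of Popa \cite[Theorem 5.5]{Po21}.

\begin{thm}[Flatness] \label{thm flat}
Let $B$ be a maximal abelian subalgebra of a factor $Q$ that is not of type $\I$. For every finite set of normal states $\omega_i$ on $Q$ and every $\eps>0$, there is $u \in \cU(Q)$ such that $\|(\omega_i-\omega_j)|_{uBu^*}\|<\eps$ for all $i,j$.
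\end{thm}

By linearity, given a normal state $\phi$ on $Q$ and finitely many $\omega \in (\Mat_d \otimes Q)_*$, we can choose $u$ so that each $\omega-\omega \circ (\id \otimes \phi)$ has arbitrarily small norm on $\Mat_d \otimes uBu^*$.

Let $M$ act on $H=\rL^2(M)$, with modular conjugation $J$.

\begin{lem} \label{lem witness}
Let $z \in N$ be a projection and $B=\bigvee_lB_l$ a Kadison subalgebra of $zNz$, where the $B_l$ are finite dimensional and increasing. Let $\eta,\zeta \in H$ and $\eps>0$. Then there are a partition $p_1,\dots,p_r$ of $z$ in some $B_l$ and positive contractions $y_1,\dots,y_r \in M'$ such that
\begin{equation} \label{eq witness}
\sum_i\|(1-y_i)p_i\eta\|^2<\eps^2 \qquad \text{and} \qquad \|y_i\zeta\|<\eps \quad \text{for all } i.
\end{equation}
\end{lem}
\begin{proof}
Consider the representations of the C*-algebra $B \otimes M'$ given by $\pi_1(b \otimes y)=by$ on $zH$ and $\pi_2(b \otimes y)=b \otimes y$ on $zH \otimes H$. We claim that they are disjoint.

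In case (2), $N' \cap M=\C$, so $M$ is a factor that is not of type $\I$. Thus $\pi_2$ generates an algebra $B \ovt M'$ with no type $\I$ summand. The commutant of $\pi_1$ is $B' \cap zMz=B$, so $\pi_1$ is of type $\I$, and the claim follows.

In case (1), take a faithful normal state $\varphi$ on $M$ that factors through an expectation onto $N$. Suppose that a nonzero projection $q$ in the commutant of $\pi_1$ cuts out a subrepresentation of $\pi_2$. The vector $z\varphi^{1/2}$ is cyclic for $\pi_1$, so $qz\varphi^{1/2}$ defines a nonzero functional on $B \otimes JNJ$. This functional extends normally to $B \ovt JNJ$, which has no type $\I$ summand. It is also dominated by the functional of $z\varphi^{1/2} \in z\rL^2(N)$. But the representation on $z\rL^2(N)$ has commutant $B' \cap zNz=B$, so it is of type $\I$. This contradiction proves the claim.

Therefore $1 \oplus 0$ lies in the von Neumann algebra generated by $\pi_1 \oplus \pi_2$. Given $\delta>0$, Kaplansky's theorem, applied with the vectors $z\eta$ and $z\eta \otimes \zeta$, yields a positive contraction $\sum_ip_i \otimes y_i \in B_l \otimes M'$, where the $p_i$ are the atoms of $B_l$, such that
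$$\sum_i\langle(1-y_i)p_i\eta,\eta\rangle<\delta, \qquad \sum_i\|p_i\eta\|^2\langle y_i\zeta,\zeta\rangle<\delta.$$
Replace $y_i$ by $0$ whenever $\langle y_i\zeta,\zeta\rangle \geq \eps^2$. This increases the first sum by at most $\delta/\eps^2$, and \eqref{eq witness} follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm normalizer}]
Fix a Markov filtration $(P_n)$ of $P=\rL(\cR)$ with state $\psi$, and a faithful normal state $\varphi$ on $N$. If $N$ is finite, take both states tracial. Put $n_0=n_1=0$. We construct integers $n_k \nearrow \infty$ and compatible embeddings $\iota$ of the increasing algebras $D_k=P_{n_{k-1},n_k}$ into $N$. Let $\cE_k : P \to D_k$ be the $\psi$-preserving expectation, and set
$$B_k=\iota(A_{n_k}), \qquad Z_k=\iota(\cZ(D_k)), \qquad \chi_k=\varphi \circ \iota \circ \cE_k.$$
Each $\chi_k$ is a faithful normal state on $P$. We require that
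\begin{enumerate}[(a)]
\item $\iota$ preserves the trace if $N$ is finite, and sends nonzero projections to infinite projections otherwise;
\item $\|\chi_{k+1}-\chi_k\|$ is as small as we wish;
\item $d_{B_{k+1}}(\xi_j)<2^{-k}$ for $j \leq k$, and \eqref{eq separation} holds.
\end{enumerate}
Suppose that $\iota$ is defined on $D_k=P_{n,m}$, and fix a small $\eps>0$. Take a finite set $V$ in the unit ball of $H$ such that each $\xi_j$, $j \leq k$, has the form $\langle \cdot\,\eta,\zeta\rangle$ with $\eta,\zeta \in V$.

\medskip\noindent\emph{Step 1: extension to $D_k \vee A$.} Enumerate the atoms of $Z_k$ as $z_1,z_2,\dots$, and write
$$D_k \vee A=\bigoplus_f\Mat_{d_f} \otimes A^f, \qquad z_fNz_f=\Mat_{d_f} \otimes N_f,$$
where the matrix algebras are the blocks of $D_k$ and of $\iota(D_k)$. On the $f$-th summand, $\cE_k=\id \otimes \psi_f$ for a faithful normal state $\psi_f$ on the diffuse abelian algebra $A^f$. Choose a faithful normal state $\varphi_f$ on $N_f$, tracial if $N$ is finite, and put $\Phi_f=\id \otimes \varphi_f$. By (a), $N_f$, viewed as a corner of $N$, has a Kadison subalgebra. For $f=1,2,\dots$ in turn, we make two choices.

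First, by flatness, choose a Kadison subalgebra $B^f \subset N_f$ such that $\omega-\omega \circ \Phi_f$ is very small on $\Mat_{d_f} \otimes B^f$, both for $\omega=\varphi$ and for the finitely many \emph{test functionals} created at the earlier blocks. The precision needed is given in \eqref{eq state} and \eqref{eq test} below. Extend $\iota$ to $\Mat_{d_f} \otimes A^f$ by a state preserving isomorphism $(A^f,\psi_f) \to (B^f,\varphi_f)$.

Second, for each pair $\eta,\zeta \in V$, apply Lemma \ref{lem witness} to the Kadison subalgebra $\bigvee_l\iota(A_l)z_f$ of $z_fNz_f$. We get $(p_i,y_i)_{i \leq r}$ satisfying \eqref{eq witness}. We add $\omega_i=\langle \cdot\,y_i\zeta,y_i\zeta\rangle$, $i \leq r$, to the test functionals.

After the last block, $\iota(A)$ is a Kadison subalgebra of $N$. Since $\Phi_f \circ \iota=\iota \circ \cE_k$ on the $f$-th summand, the first choices ensure that for all $l \geq m$,
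\begin{equation} \label{eq state}
\|(\varphi \circ \iota-\chi_k)|_{P_{n,l}}\|<\eps.
\end{equation}
For $g>f$, the algebras $(\iota(A_l)' \cap N)z_g$ decrease to $\iota(A)z_g$. So these choices also ensure that for large $l$, every family $(\omega_i)_{i \leq r}$ created at block $f$ satisfies
\begin{equation} \label{eq test}
\sum_i\|(\omega_i-\omega_i \circ \Phi_g)|_{(\iota(A_l)' \cap N)z_g}\|<\eps^2 \qquad (g>f).
\end{equation}
Fix $l>m$ so large that \eqref{eq test} holds, that $\iota(A_l)$ contains all the projections $p_i$, and that $d_{\iota(A_l)}(\xi_j)<2^{-k}$ for $j \leq k$. Set $n_{k+1}=l$ and keep only $\iota|_{P_{n,l}}$.

If $N$ is of type $\II_\infty$, some atoms of $\iota(A_l)$ may be finite. A finite partition of unity in a $\II_\infty$ factor $N_f$ is a strong limit of partitions into infinite projections: remove a strongly small infinite projection from an infinite piece and share it among all the pieces. The inequalities \eqref{eq witness}, \eqref{eq state}, \eqref{eq test} and the bound on $d_{\iota(A_l)}$ are strict and depend continuously on the partitions. Thus we may assume (a) on $P_{n,l}$. In the other types, (a) already holds.

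\medskip\noindent\emph{Step 2: proof of \eqref{eq separation}.} Let $f<g$, $w \in \cW(\iota(A_l)) \cap z_gMz_f$ and $\eta,\zeta \in V$. Take the corresponding family $(p_i,y_i)$. The projections $q_i=wp_iw^*$ are orthogonal and belong to $(\iota(A_l)' \cap N)z_g$. Since $y_i \in M'$,
$$\langle w\eta,\zeta\rangle=\Big\langle w\sum_i(1-y_i)p_i\eta,\zeta\Big\rangle+\sum_i\langle wp_i\eta,q_iy_i\zeta\rangle.$$
By \eqref{eq witness}, the first term has modulus at most $\eps$. The second has modulus at most $(\sum_i\omega_i(q_i))^{1/2}$. Each $\omega_i$ has mass less than $\eps^2$, so \eqref{eq test} gives
$$\sum_i\omega_i(q_i) \leq \eps^2+\eps^2\sum_i\Tr(\Phi_g(q_i)) \leq (1+d_g)\eps^2.$$
Hence $|\langle w\eta,\zeta\rangle| \leq (1+\sqrt{1+\dim D_k})\,\eps$. Taking adjoints gives the same bound for $f>g$. This proves \eqref{eq separation} if $\eps$ was chosen small enough in terms of $k$ and $\dim D_k$.

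\medskip\noindent\emph{Step 3: extension to $D_{k+1}=P_{m,l}$.} The algebras $P_{n,l} \subset P_{m,l}$ have the same diagonal $A_l$. By (a), atoms that are equivalent in $P_{m,l}$ have equivalent images in $N$. So $\iota$ extends to $P_{m,l}$. We may still conjugate the extension by a unitary $\sum_hv_h \in \iota(P_{n,l})' \cap N$, where $h$ runs over the blocks of $P_{n,l}$. Each $v_h$ ranges over the unitaries of a diffuse algebra. Choosing them one after the other, each weakly close to $0$, we make $\varphi(v_h\iota(e)v_{h'}^*)$ arbitrarily small for every matrix unit $e$ joining distinct blocks $h'$ and $h$. As $\chi_k(e)=0$ for these $e$, inequality \eqref{eq state} yields $\|\chi_{k+1}-\chi_k\|<2\eps$. This completes the induction.

\medskip
By (b), we can make $(\chi_k)$ converge to a faithful normal state $\chi$ on $P$. It agrees with $\varphi \circ \iota$ on $\bigcup_kD_k$. As $\chi$ and $\varphi$ are both faithful, $\iota$ extends to a normal embedding of $P$, which we treat as an inclusion. By Lemma \ref{lem criterion}.(1), $A' \cap M=A \vee (N' \cap M)$. This gives $A' \cap N=A$, directly in case (2) and by applying the expectation in case (1). By Lemma \ref{lem criterion}.(2) and \eqref{eq tail}, every $u \in \cN_M(A)$ induces an element of the full group of $\cR$. If $v \in \cN_P(A)$ implements this element, then $v^*u \in A' \cap M$.
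\end{proof}

Taking $\cR$ trivial proves Theorem \ref{thm singular} under assumption (2). We end this section by showing that amenability is needed.

\begin{prop} \label{prop optimal}
Let $\cR$ be an equivalence relation and $\rL(\cR) \subset N$ an embedding into an AFD algebra such that $A=\rL^\infty(X)$ is maximal abelian in $N$. Then $\cR$ is amenable.
\end{prop}
\begin{proof}
As $N$ is injective, the embedding extends to a unital completely positive map $\B(\rL^2(\cR)) \to N$, which is automatically $\rL(\cR)$-bimodular. It sends $\rL^\infty(\cR) \subset A'$ into $A' \cap N=A$, equivariantly for the partial transformations in $\cR$. This is an invariant mean on $\cR$ in the sense of \cite{CFW81}.
\end{proof}

\section{Maximal abelian subalgebras with expectation}
The core $c(M)$ has a trace $\tau$ with $\tau \circ \theta_s=e^{-s}\tau$. We view $\varphi \in M_*^+$ as a positive operator affiliated with $c(M)$ and put $r_\varphi=1_{(1,\infty)}(\varphi)$. Then $\tau(r_\varphi x)=\varphi(x)$, so $\|xr_\varphi\|_2=\|x\|_\varphi$ for $x \in M$. On faithful states, $\varphi \mapsto \varphi^{\ri t}$ is strongly continuous. Since $\varphi$ has no eigenvalue and $\tau(r_\varphi)=1$, it follows that $\varphi \mapsto r_\varphi$ is $\|\cdot\|_2$-continuous.

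An expectation $E : M \to N$ gives a trace preserving equivariant inclusion $c(N) \subset c(M)$ and extends to the cores. We extend states from $N$ to $M$ through $E$. We have $N' \cap c(N)=\cF(N)$ by \cite{CT77}, and
\begin{equation} \label{eq commutant}
A' \cap c(M)=(A' \cap M) \vee \{\varphi^{\ri t} \mid t \in \R\}'' \qquad \text{if } A \subset M_\varphi.
\end{equation}
We need two further results.

\medskip\noindent\textbf{The Haagerup--St\o rmer theorem} \cite{HS90}. For $\varphi \in N_*^+$, let $\widehat\varphi=\tau(r_\varphi\,\cdot)|_{\cF(N)}$. This assignment is additive on orthogonal functionals, and it satisfies $\widehat{e^s\varphi}=e^s\widehat\varphi \circ \theta_s$. In particular $\widehat\varphi \circ \theta_s \geq e^{-s}\widehat\varphi$ for $s \geq 0$. If $N$ is of type $\III$, every element of $\cF(N)_*^+$ satisfying these inequalities is of the form $\widehat\varphi$, and $\inf_{u \in \cU(N)}\|u\varphi u^*-\varphi'\|=\|\widehat\varphi-\widehat{\varphi'}\|$.

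\medskip\noindent\textbf{The relative bicentralizer theorem} (\cite{OAI26,Zh26} with \cite[Theorem D]{Ma25}). Let $N \subset M$ be any inclusion with expectation and $\varphi$ a faithful normal state on $N$. Let $\rB(N \subset M,\varphi)$ consist of the $x \in M$ such that $[x,a_n] \to 0$ strongly for every bounded sequence $(a_n)$ in $N$ with $\|a_n\varphi-\varphi a_n\| \to 0$. Then
$$\rB(N \subset M,\varphi) \subset (N' \cap c(M)) \vee \{\varphi^{\ri t} \mid t \in \R\}''.$$

\medskip
From now on, $N$ is a type $\III$ factor with expectation $E : M \to N$, and $C=N' \cap c(M)$.

Let $P$ have a Markov filtration $(P_n)$ with state $\psi$. An \emph{admissible pair} $(\iota,\varphi)$ consists of an embedding $\iota : P \to N$ and a faithful normal state $\varphi$ on $N$ such that $\varphi \circ \iota=\psi$ and $\sigma^\varphi_t \circ \iota=\iota \circ \sigma^\psi_t$. For the matrix unit $e_{\beta\alpha} \in P_n$ from an atom $\alpha$ to an atom $\beta$, the last condition reads $\psi(\beta)\,\iota(e_{\beta\alpha})\varphi=\psi(\alpha)\,\varphi\,\iota(e_{\beta\alpha})$. So it passes to norm limits of states. An admissible pair for $\bigcup_nP_n$ extends to $P$.

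An admissible pair makes $P$ a subalgebra with expectation of $N$. The expectation $c(N) \to c(P)$ restricts to a Markov map $\cF(N) \to \cF(P)$, which we say is \emph{induced} by the pair. It equals a given Markov map $T$ if and only if
\begin{equation} \label{eq class}
\widehat{\iota(\alpha)\varphi}=\widehat{\alpha\psi} \circ T \qquad \text{for every } n \text{ and every atom } \alpha \in A_n.
\end{equation}
Indeed, $\cF(P) \subset c(A)$ by \eqref{eq commutant}, and the $\theta$-translates of the projections $\alpha r_\psi$ span a dense subspace of $\rL^1(c(A),\tau)$. We first obtain a starting embedding, by a routine intertwining argument.

\begin{lem} \label{lem existence}
Every Markov map $T : \cF(N) \to \cF(P)$ is induced by an admissible pair.
\end{lem}
\begin{proof}
Take any embedding $\iota_n : P_n \to N$ and choose an atom $\alpha \in A_n$ in each block. By the Haagerup--St\o rmer theorem, there is $\varphi_\alpha \in N_*^+$ with $\widehat{\varphi_\alpha}=\widehat{\alpha\psi} \circ T$. As $N$ is a type $\III$ factor, we may take its support to be $\iota_n(\alpha)$. For the other atoms $\beta$ of the block, put
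$$\varphi_\beta=\frac{\psi(\beta)}{\psi(\alpha)}\,\iota_n(e_{\beta\alpha})\,\varphi_\alpha\,\iota_n(e_{\alpha\beta}).$$
The scaling formula and the equivariance of $T$ give $\widehat{\varphi_\beta}=\widehat{\beta\psi} \circ T$. Let $\varphi_n$ be the sum of the $\varphi_\beta$ over all the atoms of $A_n$. Then $(\iota_n,\varphi_n)$ is admissible for $P_n$ and satisfies \eqref{eq class} at level $n$, hence at all lower levels by additivity.

Conjugate $(\iota_{n+1},\varphi_{n+1})$ by a unitary so that $\iota_{n+1}$ extends $\iota_n$. In the corner of $N$ cut by $\iota_n(\alpha)$, the restrictions of $\varphi_{n+1}$ and $\varphi_n$ have the same Haagerup--St\o rmer invariant, so they are approximately unitarily equivalent. A further conjugation by a unitary of $\iota_n(P_n)' \cap N$ therefore makes $\|\varphi_{n+1}-\varphi_n\|$ arbitrarily small. Proceed inductively and pass to a faithful limit.
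\end{proof}

The task is now to rotate this embedding so that its relative commutant becomes as small as possible. We use a variant of Popa's averaging argument \cite{Po81}. In a Hilbert bimodule, $\Pi_F$ denotes the projection onto the $F$-central vectors.

\begin{lem} \label{lem bimodule}
Let $Q$ be a type $\II_1$ von Neumann algebra, not necessarily separable, $\eta$ a vector in a $Q$-bimodule, and $\eps>0$. There are a unital subalgebra $F \cong \Mat_{2^j}$ of $Q$ and a maximal abelian $G \subset F$ such that $\|\Pi_G\eta-\Pi_Q\eta\|<\eps$.
\end{lem}
\begin{proof}
We may assume that $\Pi_Q\eta=0$. Let $\delta$ be the supremum of $\|\eta-\Pi_F\eta\|$ over the unital copies $F$ of $\Mat_2$ in $Q$. Put $\partial(a)=\|a\eta-\eta a\|$. Then $\partial \leq 2\delta$ on the contractions of every such $F$, and $\partial(ab) \leq \partial(a)+\partial(b)$ for all contractions $a,b$. Fix a unital system of $2 \times 2$ matrix units $(e_{ij})$. If $v \in \cU(e_{11}Qe_{11})$, then $ve_{12}$ belongs to another such system. Hence $e_{i1}ve_{1j}=e_{i1}(ve_{12})e_{2j}$ satisfies $\partial(e_{i1}ve_{1j}) \leq 6\delta$. By the Russo--Dye theorem, $\partial \leq 24\delta$ on the unit ball of $Q$. Since $0$ is in the closed convex hull of $\{u\eta u^* \mid u \in \cU(Q)\}$, we get $\|\eta\| \leq 24\delta$.

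Thus $\|\Pi_{F_1}\eta\|^2 \leq (1-25^{-2})\|\eta\|^2$ for some $F_1 \cong \Mat_2$. Repeat the argument with $F_1' \cap Q$ and $\Pi_{F_1}\eta$, and so on. We obtain $F \cong \Mat_d$ with $d=2^j$ arbitrarily large and $\|\Pi_F\eta\|$ arbitrarily small. Every $F$-bimodule is a multiple of $\rL^2(F)$. So by \eqref{eq haar}, a random maximal abelian $G \subset F$ satisfies $\bE\,\|\Pi_G\eta\|^2 \leq \|\Pi_F\eta\|^2+\|\eta\|^2/(d+1)$.
\end{proof}

Let $L=\rL(\cS)$ for an amenable equivalence relation $\cS$, with Cartan subalgebra $A_L$. Let $e \in \cZ(L)$ be a projection, and let $\Delta \subset R$ be the diagonal. Put
\begin{equation} \label{eq model}
A=A_L \ovt \Delta \quad \subset \quad P=(Le \ovt \Delta) \oplus (L(1-e) \ovt R) \quad \subset \quad L \ovt R.
\end{equation}
Take a Markov filtration $(L_n)$ of $L$ with $e \in L_1$, and give $L \ovt R$ the filtration $L_n \otimes \Mat_2^{\otimes n}$. Its intersections $P_n$ with $P$ form a Markov filtration of $P$ with the same diagonals $A_n$. Let $R_{m,l} \subset R$ be the product of the tensor factors $m+1,\dots,l$. It commutes with $P_m$, it lies in the centralizer of $\psi$, and its diagonal lies in $A_l$. For a finite dimensional abelian algebra $G$, put $E_{G'}(x)=\sum_ppxp$, where $p$ runs over the atoms of $G$.

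\begin{lem} \label{lem rotation}
Let $(\iota,\varphi)$ be admissible for $L \ovt R$, and let $n \leq m$. There is a unital positive map
$$\Theta : M \to M \cap \big(\iota(A_m) \vee C \vee \{\varphi^{\ri t} \mid t \in \R\}''\big)$$
with the following property. For every finite set $S \subset M$ and $\eps>0$, there are $l>m$, a unitary $u \in \iota(P_{n,m})' \cap N$ and a subalgebra $G \subset u\iota(A_l)u^*$ such that
$$\|u\varphi u^*-\varphi\|<\eps, \qquad \|E_{G'}(x)-\Theta(x)\|_\varphi<\eps \quad (x \in S).$$
\end{lem}
\begin{proof}
We omit $\iota$. The algebra $N_0=P_{n,m}' \cap N$ is $\sigma^\varphi$-invariant, and a computation in each block gives $N_0' \cap c(M)=P_{n,m} \vee C$. Fix a free ultrafilter $\omega$ and let $Q$ be the centralizer of $\varphi^\omega$ in the Ocneanu ultrapower $N_0^\omega \subset M^\omega$ (see \cite{AH14}). It contains every $R_{m,l}$, so it is of type $\II_1$.

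For $x \in M$, let $\Theta_0(x)$ be the $\varphi^\omega$-preserving expectation of $x$ onto $Q' \cap M^\omega$. We recall why it lies in $\rB(N_0 \subset M,\varphi)$, following \cite{Ha87,AHHM20}. Let $K_\delta \subset M$ be the $\|\cdot\|_\varphi$-closed convex hull of the elements $uxu^*$ with $u \in \cU(N_0)$ and $\|u\varphi u^*-\varphi\|<\delta$. As $\delta \searrow 0$, the elements of minimal norm of the $K_\delta$ converge to some $x_0 \in \bigcap_\delta K_\delta$. Every element of $K=\overline{\mathrm{conv}}\{uxu^* \mid u \in \cU(Q)\}$ has norm at least $\|x_0\|_\varphi$. By random sampling, $x_0$ is within $2\|x\|/\sqrt k$ of an average of $k$ of the elements generating $K_\delta$, for all $k$ and $\delta$. So $x_0 \in K$, and therefore $x_0=\Theta_0(x)$. Since $x_0$ does not depend on $\omega$, it belongs to the relative bicentralizer.

By the relative bicentralizer theorem, $\Theta_0(x)$ lies in the weak* closed span of the elements $dc\varphi^{\ri t}$ with $d \in P_{n,m}$ and $c \in C$. As $A_m$ commutes with $c\varphi^{\ri t}$, the map $\Theta=E_{A_m'} \circ \Theta_0$ has the required range.

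Apply Lemma \ref{lem bimodule} to the vector $(x(\varphi^\omega)^{1/2})_{x \in S}$ of $\rL^2(M^\omega)^{\oplus S}$. Two unital systems of matrix units of the same size in $Q$ are unitarily conjugate. Thus there are $l>m$ and $U \in \cU(Q)$ such that, with $G_0$ the diagonal of $R_{m,l}$,
$$\|E_{(UG_0U^*)'}(x)-\Theta_0(x)\|_{\varphi^\omega}<\eps \qquad (x \in S).$$
Represent $U$ by a sequence of unitaries of $N_0$, take a suitable term $u$, and put $G=A_m \vee uG_0u^*$. The estimate follows because $E_{A_m'}$ is a contraction for $\|\cdot\|_\varphi$.
\end{proof}

\begin{thm} \label{thm technical}
Let $A \subset P$ be as in \eqref{eq model}, and let $T : \cF(N) \to \cF(L)$ be a Markov map. There is an embedding with expectation $P \subset N$ whose restriction to $L$ induces $T$ and such that
$$A' \cap c(M)=c(A) \vee C.$$
If $C=\cF(N)$, we can also arrange that $\cN_M(A)=\cN_P(A) \cdot \cU(A' \cap M)$.
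\end{thm}
\begin{proof}
Since $\cF(L \ovt R)=\cF(L)$, Lemma \ref{lem existence} gives an admissible pair $(\iota,\varphi)$ for $L \ovt R$ that induces $T$. Put $n_0=n_1=0$. At stage $k$, we fix $n=n_{k-1}$, start with $m=n_k$, and make finitely many moves. A \emph{move} replaces $(\iota,\varphi)$ by $(\Ad(u) \circ \iota,u\varphi u^*)$ for a unitary $u \in \iota(P_{n,m})' \cap N$, and then increases $m$. The last value of $m$ is $n_{k+1}$.

Later moves never alter $\iota$ on the current $P_{n,m}$, and each move will change $\varphi$ arbitrarily little. So we obtain in the limit an admissible pair $(\iota,\varphi_\infty)$ for $P$. The identities \eqref{eq class} for $L$ are preserved by conjugations and limits, so its restriction to $L$ induces $T$.

\medskip\noindent\emph{Moves that control the commutant.} Fix a strongly dense sequence in the unit ball of $M$. At stage $k$ we make one move for each of its first $k$ terms $x$. Put $\eps=2^{-k}$ and take $\Theta$ from Lemma \ref{lem rotation}. There is a finite expression $y(\phi)=\sum_ja_jc_j\phi^{\ri t_j}$, with $a_j \in \iota(A_m)$ and $c_j \in C$, such that $\|(\Theta(x)-y(\varphi))r_\varphi\|_2<\eps$. By continuity, there is an open neighbourhood $O$ of $\varphi$ among the faithful states on which
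$$\|r_\phi-r_\varphi\|_2+\|y(\phi)r_\phi-y(\varphi)r_\varphi\|_2<\eps.$$
Take $l,u,G$ from Lemma \ref{lem rotation} for $S=\{x\}$, with $u\varphi u^* \in O$. Make the move given by $u$ and replace $m$ by $l$. We take all later moves so small that $\varphi_\infty \in O$. Then $G$ is contained in the final copy of $A$, and
$$\|(E_{G'}(x)-y(\varphi_\infty))r_{\varphi_\infty}\|_2<3\eps.$$

Project this inequality onto the $A$-central vectors of $\rL^2(c(M),\tau)$. The vector $y(\varphi_\infty)r_{\varphi_\infty} \in c(A) \vee C$ is unchanged, while $E_{G'}(x)r_{\varphi_\infty}$ becomes $x'r_{\varphi_\infty}$, where $x'$ is the $\varphi_\infty$-preserving expectation of $x$ onto $A' \cap M$. Letting $k \to \infty$, we get $x'r_{\varphi_\infty} \in c(A) \vee C$. This algebra is $\theta$-invariant and $\theta_s(r_{\varphi_\infty}) \to 1$ as $s \to -\infty$, so it contains $x'$. Hence $A' \cap M \subset c(A) \vee C$, and \eqref{eq commutant} gives the first assertion.

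\medskip\noindent\emph{Moves that control the normalizer.} Suppose that $C=\cF(N)$. Then the map $\Theta$ of Lemma \ref{lem rotation} takes values in an abelian algebra. Put $B_k=\iota(A_{n_k})$ and $Z_k=\iota(\cZ(P_{n_{k-1},n_k}))$. At stage $k$ we make one more move for each $j \leq k$ and each ordered pair of distinct atoms $z,z'$ of $Z_k$. Note that $z$ and $z'$ are central in the current $\iota(P_{n,m})$.

Approximate $\xi_j$ in norm by $\xi=\langle \cdot\,\varphi^{1/2},\varphi^{1/2}y\rangle$ with $y \in M$. Apply Lemma \ref{lem haar} to $\Theta$ and $F=z\iota(R_{m,m'})$, with $m'$ large. The resulting projections $p_i$ lie in $zv\iota(A_{m'})v^*$ for some unitary $v \in \iota(R_{m,m'})$. Next apply Lemma \ref{lem rotation} to the elements $a_i=yp_iy^*$, with a tolerance $\delta$, to get $l \geq m'$, $u$ and $G$. Make the move given by $vz+u(1-z)$ and replace $m$ by $l$. It changes $\varphi$ by less than $\delta$, and the new diagonal $B=\iota(A_l)$ contains $Gz'$ and the $p_i$.

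Let $w \in \cW(B) \cap z'Mz$. Then $q_i=wp_iw^*$ commutes with $G$. With $\varphi$ still denoting the state before the move, $G$ lies in the centralizer of $\phi=u\varphi u^*$. Hence $\langle q_i\phi^{1/2}(a_i-E_{G'}(a_i)),\phi^{1/2}\rangle=0$. Since $\|\phi^{1/2}-\varphi^{1/2}\|^2 \leq \|\phi-\varphi\|<\delta$, we obtain
$$|\langle q_i\varphi^{1/2}(a_i-\Theta(a_i)),\varphi^{1/2}\rangle| \leq \delta+4\|y\|^2\delta^{1/2}.$$
By Lemma \ref{lem haar}, choosing $y$, then $m'$, then $\delta$, we make $s_B(\xi_j;z,z')$ as small as we wish. So we can ensure \eqref{eq separation}. The second assertion follows from Lemma \ref{lem criterion}.(2) and \eqref{eq tail}, as in the proof of Theorem \ref{thm normalizer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm expectation}]
(1) $\Rightarrow$ (2). Put $P=\rL(\cR)$. By \eqref{eq commutant}, $C \subset A' \cap c(M)=c(A) \subset c(P) \subset c(N)$. Therefore $\cF(N)=C \subset P' \cap c(P)=\cF(P)$.

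(2) $\Rightarrow$ (1). Let $L=\rL(\cR)$ and let $Le$ be its type $\I$ part. The Cartan inclusion $A_L \subset L$ is isomorphic to the inclusion $A \subset P$ of \eqref{eq model}. On the type $\I$ part, this holds because the center is diffuse. On the rest, it follows from the absorption of $R$ and the uniqueness of Cartan subalgebras in AFD factors \cite{CFW81}, applied fibrewise.

Apply Theorem \ref{thm technical} to an equivariant embedding $T : \cF(N) \to \cF(L)$. The faithful expectation $c(N) \to c(L)$ is multiplicative on $\cF(N)$, so it vanishes on $(z-T(z))^*(z-T(z))$ for $z \in \cF(N)$. Thus $C=\cF(N) \subset \cF(L) \subset c(A)$. We get $A' \cap c(M)=c(A)$, hence $A' \cap M=A$ and $\cN_M(A)=\cN_P(A)$.

Finally, $\cF(N)=\C$ in type $\III_1$. If $\cR$ is trivial, $\cF(\rL(\cR))$ is the translation flow on $X \times \R$. Every nonsingular flow on a standard probability space $\Omega$ is a factor of it, through $(x,s) \mapsto s \cdot f(x)$ for any measure preserving map $f : X \to \Omega$.
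\end{proof}

\section{Irreducible AFD subfactors with expectation}

\begin{proof}[Proof of Theorem \ref{thm AFD}]
Consider any embedding with expectation $P \subset N$. Let $F : c(M) \to c(P)$ be the resulting expectation, $T=F|_{\cF(N)}$ the induced Markov map, and $V : \rL^2(c(P)) \to \rL^2(c(M))$ the inclusion. Then $V^*xV=F(x)$ and $F|_C=T \circ E$. So $c \otimes z \mapsto cVz$ identifies $\cH_T$ equivariantly with the weak* closed span of $CV\cF(P)$. Every operator in this space intertwines the left actions of $P$ and the right actions of $c(P)$.

Suppose that $P' \cap M=\C$, and let $W \in \cH_T$ be invariant. For $x \in M$, we have $W^*xW \in c(P)^\theta=P$. Thus $x \mapsto W^*xW$ is a normal, completely positive, $P$-bimodular map $M \to P$. An irreducible subfactor has at most one normal expectation \cite[Th\'eor\`eme 1.5.5]{Co73}, so this map is a scalar multiple of $F|_M$. The same holds for $W+\lambda V$, $\lambda \in \C$. By polarization, there is $\kappa \in \C$ such that $(W-\kappa V)^*MV=0$. Since $MV\rL^2(c(P))$ spans a dense subspace of $\rL^2(c(M))$, we get $W=\kappa V$. So $T$ is ergodic relative to $M$.

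Conversely, let $T$ be a Markov map that is ergodic relative to $M$. Write $P=L \ovt R$, so that $\cF(P)=\cF(L)$. Apply Theorem \ref{thm technical} with $e=0$ to get an embedding that induces $T$. Let $x \in P' \cap M$ satisfy $F(x)=0$. For $c \in C$, we have $F(x^*c) \in P' \cap c(P)=\cF(P)$. Hence $c \otimes z \mapsto F(x^*c)z$ defines a bounded equivariant module map $\cH_T \to \cF(P)$. By self-duality, it is given by an invariant vector. This vector is orthogonal to $1 \otimes 1$, so it is zero. It follows that $F(x^*y)=0$ for all $y$ in the weak* closed span of $C\,c(A)$, which is $c(A) \vee C=A' \cap c(M)$. Taking $y=x$ gives $x=0$. As $F(P' \cap M)=\C$, we conclude that $P' \cap M=\C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor III1}]
Here $\cF(N)=\C$, so there is only one Markov map $T$. Writing $\cF(P)=\rL^\infty(\Omega)$, we have $\cH_T=\rL^\infty(\Omega,\rL^2(C))$. We must decide when there is a nonzero invariant section $f : \Omega \to \rL^2(C) \ominus \C$. The argument is that of the ergodic multiplier theorem \cite[Section 2.7]{Aa97}.

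Recall that $\mathrm T(P)$ is the group of eigenvalues of $\theta$ on $\rL^\infty(\Omega)$ \cite{CT77}. Decompose $\rL^2(C) \ominus \C=\int^\oplus K_t\,d\nu(t)$, where $\theta_s$ acts on $K_t \neq 0$ by $e^{\ri st}$ and $\nu$ is finite. If $f$ is invariant, then by Fubini's theorem, for $\nu$-almost every $t$, the coordinates of $\omega \mapsto f(\omega)(t)$ are eigenfunctions with eigenvalue $-t$. They vanish unless $t \in \mathrm T(P)$. So $f=0$ if $\nu(\mathrm T(P))=0$.

If $\nu(\mathrm T(P))>0$, choose measurably, for $t \in \mathrm T(P)$, a unimodular eigenfunction $f_t$ with eigenvalue $-t$ and a unit vector $\eta_t \in K_t$. Then $f(\omega)=\int_{\mathrm T(P)}^\oplus f_t(\omega)\eta_t\,d\nu(t)$ is a nonzero bounded invariant section.
\end{proof}

\end{document}
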